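# Random-walk insertion up to the orientability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $cn$ items hashes to $d$ of $n$ buckets of capacity $\ell$ and must be stored in $w$ of them. This is possible up to a sharp threshold $c^*$. We prove that the standard random-walk insertion algorithm reaches this threshold for all $d,\ell,w$ with $\ell(d-w)\ge2$. At $c=c^*-\varepsilon$ its expected insertion time is polynomial in $1/\varepsilon$, the tail is exponential, and with high probability every insertion takes $O(\log n)$ steps. For $w=1$ the exponent in our bound tends to $1$ as $d\ell\to\infty$. In particular, random-walk cuckoo hashing at load factor $1-\nu$ takes expected time at most $\nu^{-1-o(1)}$, with an essentially minimal number of choices or bucket size.

## 1. Introduction

Fix integers $d>w\ge1$ and $\ell\ge1$, and put
$$k=d-w,\qquad b=k\ell,\qquad g=d\ell\le (w+1)b .$$
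We assume $b\ge2$. (When $b=1$, evictions involve no choice.)

There are $n$ *buckets* and $m$ *items*. Each item has $d$ edges to independent uniformly random buckets, which gives a bipartite multigraph $G$. A *placement* is a set of *used* edges, at most $w$ at each item and at most $\ell$ at each bucket. It is *complete* if every item has $w$ used edges. A bucket with fewer than $\ell$ used edges is *free*.

Complete placements are the hypergraph orientations of Gao and Wormald [GW]. They exist with high probability (whp) when $m/n$ is below a threshold $c^*$. It was determined in [GW] for large $\ell$ and by Lelarge [L] in general. Gao and Wormald hoped that their core characterisation of $c^*$ would lead to fast algorithms. We show that it governs the following standard one.

**Random-walk insertion.** In a *walk*, an item takes a uniformly random unused edge of its own. If the bucket reached was free, the walk ends. Otherwise one of the $\ell$ edges previously used at that bucket is chosen uniformly and released. This is an *eviction*. The evicted item continues the walk, choosing among its unused edges other than the one just released. An insertion consists of $w$ successive walks started at the new item. Let $T$ be its total number of evictions.

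### Previous results

All of the following concern $w=1$.

* **Buckets of size one.** The algorithm is due to Fotakis, Pagh, Sanders and Spirakis [FPSS]. Polylogarithmic bounds were proved in [FMM] and, up to the threshold, in [FPS]. Constant expected time in restricted ranges was proved in [FJ, W]. The best result is by Bell and Frieze [BF]. For $d\ge3$ and $c<c^*$ they bound the expectation by a constant, whose dependence on $c^*-c$ is unspecified, and show that the tail decays faster than any power.
* **Larger buckets.** Dietzfelbinger and Weidling [DW] analysed breadth-first insertion for $d=2$ and left the random walk open. At load factor $m/(\ell n)=1-\nu$, Frieze and Petti [FP] proved constant expected time for $\ell=\Omega(\nu^{-2}\log\nu^{-1})$. A placement exists already for $\ell=\Theta(\log \nu^{-1})$.
* **Other eviction rules.** Kuszmaul and Mitzenmacher [KM] designed a rule with expected time $O(1/\nu)$ for $\ell=1$ and $d=\ln\nu^{-1}+O(1)$. Bell and Kuszmaul [BK] designed a fast rule for buckets.

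### New results

Throughout, $\varepsilon$ is fixed, $c=c^*-\varepsilon>0$, $m=\lfloor cn\rfloor$ and $n\to\infty$.

**Theorem 1.** There is $C=C(d,\ell,w)$ such that for every $\varepsilon\in(0,\frac12]$ there is a property $\mathcal G$ of $G$, holding whp, with the following consequences.

(a) If $G\in\mathcal G$, then from every placement, the insertion of any absent item satisfies
$$\Pr(T>t)\le n\exp(-\varepsilon^Ct)\quad\text{for all }t\ge0.$$

(b) Let $x$ be a fixed item. Insert it into any placement of other items that is independent of the hash values of $x$. Then
$$\Pr(T>t\mid\mathcal G)\le C\exp(-\varepsilon^Ct)\quad\text{for all }t\ge0.$$

So, given $\mathcal G$, the table is built online in expected time $\varepsilon^{-O(1)}n$. Also, in any polynomially long sequence of insertions and deletions of these $m$ items, even an adaptive one, whp every insertion takes $O(\varepsilon^{-C}\log n)$ steps.

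**Theorem 2.** There are absolute constants $C$ and $b_0$ with the following property. Let $w=1$, $b\ge b_0$ and $\varepsilon\le1/b$. Suppose that in Theorem 1(b) all the other $m-1$ items are stored. Then, for a suitable whp event $\mathcal G$,
$$\mathbb E[T\mid\mathcal G]\le b^{C\log b}\,\varepsilon^{-1-C/\sqrt b}.$$

**Corollary 3.** Fix $\alpha>0$ and let $\nu\to0$. Let $w=1$, and choose $d,\ell$ with $d\ell=O(\log\nu^{-1})$ and $\nu\ge(1+\alpha)(1-c^*/\ell)$. Then, conditional on a whp event, insertion at load factor $1-\nu$ takes expected time at most $\nu^{-1-o(1)}$.

This follows from Theorem 2, since $b\to\infty$ and $\varepsilon=\Theta(\ell\nu)$. It covers $\ell=1$ with $d=\lceil\ln\nu^{-1}+0.1\rceil$. It also covers $d=2$ with logarithmic bucket size, which answers the question of [DW].

To my knowledge, even constant expected time up to the threshold is new when $\ell\ge2$ or $w\ge2$. For $\ell=w=1$, the polynomial dependence on $\varepsilon$, the exponential tail and the $O(\log n)$ maximum are new. I do not determine the optimal exponent for fixed $d,\ell,w$.

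The proof has two main parts. Section 3 shows that the walk cannot linger in any small set of buckets. Sections 4 and 5 show that, in every placement, all buckets outside a small set are within distance $O(\log\varepsilon^{-1})$ of a free bucket.

## 2. Preliminaries

Constants never depend on $\varepsilon$, although $o(n)$ terms may. The letter $C$ may change from line to line. We use the standard fact that $G$ converges locally, in probability, to the tree in which buckets have $\mathrm{Po}(cd)$ children and items have degree $d$. Note that $m\le\ell n$.

Given a placement, direct used edges from bucket to item and unused edges from item to bucket. Let $\operatorname{dist}(z)$ be the number of edges in a shortest directed path from $z$ to a free bucket.

The *static walk* moves in this digraph without changing it. From a bucket it follows each out-edge with probability $1/\ell$, and it is killed with any remaining probability. From an item it follows a uniform out-edge. A *step* consists of two edges, from bucket to bucket. Let $P$ be the substochastic matrix of one step. Each possible step has probability between $1/g$ and $1/b$. A trajectory is *simple* if it repeats no item or bucket.

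**Lemma 4.** For fixed $\eta\in(0,1]$, whp the following hold.

(i) Every set $S$ of at most $(10g)^{-2/\eta}n$ vertices spans at most $(1+\eta)|S|$ edges.

(ii) Call a simple undirected path through buckets $v_0,\dots,v_t$ *heavy* if $\sum_i\deg v_i>10gt$. For every $t\ge1$, at most $e^{-gt}n$ buckets start a heavy path of $t$ steps.

*Proof.* (i) Put $j=\lceil(1+\eta)s\rceil$. The expected number of violating sets of size $s$ is at most
$$\binom{n+m}{s}\binom{ds}{j}(s/n)^j\le\big(41g^2(s/n)^\eta\big)^s.$$
The sum of these bounds over the stated range is $o(1)$.

(ii) The expected number of $t$-step paths from a bucket is at most $(\ell d^2)^t\le e^{gt}$. Given a path, its degree sum is dominated by $2t+\mathrm{Bin}(gn,(t+1)/n)$, whose exponential has mean at most $e^{5gt}$. So the expected number of buckets in question is at most $e^{-4gt}n$. Use local convergence for $t\le t_1$ and Markov's inequality for $t>t_1$, and let $t_1\to\infty$. ∎

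## 3. Escape from small sets

In this section constants depend only on $w$. Choose an integer $q$ with $2^{q-3}\ge160qw(w+1)$. Then choose an integer $r$ such that, for all $b\ge2$,
$$r(2r+1)\,b^{1-r/q}\le\rho/2,\qquad\text{where }\rho:=b^{-r/(2q)}.$$
Assume that the conclusions of Lemma 4 hold with $\eta=1/(15r)$. Put
$$\delta=(3g)^{-r}(10g)^{-30r},\qquad \kappa=1/(24rq).$$
Note that $\delta\ge b^{-C}$. The parameters $q,r,\rho,\delta,\kappa$ are fixed for the rest of the paper.

We penalise buckets of high degree. Let
$$D=b^{q-1},\qquad\omega(v)=e^{-w\deg(v)/D},\qquad Q(u,v)=P(u,v)\,\omega(v).$$
At most $w\deg v$ steps lead into $v$. So $Q$ has row sums at most $1$ and column sums at most $D/b$. On a simple path that is not heavy,
$$\prod_{i=0}^t\omega(v_i)\ge e^{-t/(16qb)}\ge b^{-t/(8q)}.\tag{1}$$

Norms are taken with respect to the uniform probability measure on buckets. By Hölder's inequality, a nonnegative matrix $M$ satisfies
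$$\|M\|_{q\to q}\le(\text{largest row sum})^{1-1/q}(\text{largest column sum})^{1/q}.\tag{2}$$
In particular $\|Q\|_{q\to q}\le b$.

**Lemma 5.** For every placement and every set $B$ of at most $\delta n$ buckets, $\|\mathbf 1_BQ^r\|_{q\to q}\le\rho/2$.

*Proof.* At most $(3g)^r|B|$ vertices are reachable from $B$ within $r$ steps. So Lemma 4(i) applies to every subgraph of the graph they induce. We use the familiar path-degeneracy of very sparse graphs. Repeatedly remove a *block* of one of three kinds:

* a vertex of current degree at most one;
* a component that is a cycle;
* a path of $4r$ vertices, all of current degree two.

A block always exists. Suppose $h$ vertices remain and there is no block of the first two kinds. Then at most $2\eta h$ vertices have degree at least three. Suppressing the other vertices leaves at most $3\eta h$ edges. One of these edges carries at least $(1-2\eta)/(3\eta)\ge4r$ suppressed vertices.

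The *rank* of a vertex is the time at which its block is removed. Nonbacktracking walks with at most $2r$ edges have two properties.

First, their ranks are unimodal. A walk that enters a block from a higher rank and leaves it to a higher rank must cross a whole path block, which takes too long.

Second, at most $j+1$ such walks of $j$ edges from a given vertex have nondecreasing ranks. This follows by induction on $j$. A single-vertex block offers at most one first edge, and a cycle offers two walks. A path block offers two directions, and at most one of them leaves the block within $2r$ edges.

Directed walks are nonbacktracking. So for each walk $v_0,\dots,v_r$ counted by $\mathbf 1_BQ^r$ there is an $s<r$ such that ranks are nondecreasing up to $v_s$ and nonincreasing from $v_{s+1}$ on. Assign each walk one such $s$, and write $\mathbf 1_BQ^r=\sum_{s<r}Q_s$ accordingly.

Counting the possibilities for the first $s$ steps shows that $Q_s$ has row sums at most $(2r+1)b^{-s}$. Counting those for the last $r-s-1$ steps shows that its column sums are at most
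$$(2r+1)\,b^{-(r-s-1)}(D/b)^{s+1}.$$
Since $D=b^{q-1}$, inequality (2) gives $\|Q_s\|_{q\to q}\le(2r+1)b^{1-r/q}$. Sum over $s$. ∎

**Lemma 6.** Let $|B|\le\delta n$ and let $t$ be a multiple of $r$. Let $E$ be the event that the static walk makes $t$ steps along a simple path, and at most $\kappa t$ of $v_0,\dots,v_{t-1}$ lie outside $B$. Then $\sum_v\Pr_v(E)\le2ne^{-\kappa t}$.

*Proof.* Let $W$ be the diagonal matrix equal to $1$ on $B$ and to $b^{-3r}$ elsewhere. By Lemma 5,
$$\|WQ^r\|_{q\to q}\le\rho/2+b^{-2r}\le\rho.$$
So the entries of $(WQ^r)^{t/r}$ sum to at most $nb^{-t/(2q)}$.

By (1), a non-heavy path in $E$ contributes to this sum at least its probability times $b^{-t/(8q)}b^{-3r\kappa t}=b^{-t/(4q)}$. Such paths therefore contribute at most $nb^{-t/(4q)}$ to $\sum_v\Pr_v(E)$. Heavy paths contribute at most $ne^{-gt}$. ∎

**Corollary 7.** Suppose that, from all but $\delta n$ buckets, the static walk visits a free bucket within $L$ steps with probability at least $p$. Then for all $t$,
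$$\sum_v\Pr\nolimits_v(\text{the first $t$ steps form a simple path with no free bucket})\le Cne^{-\kappa pt/L}.$$

*Proof.* Round $t$ down to a multiple of $r$, and let $B$ be the exceptional set. Start a trial of $L$ steps whenever the walk is outside $B$ and no trial is running. Each trial finds a free bucket with conditional probability at least $p$. A path with more than $\kappa t$ visits outside $B$ completes at least $\lfloor\kappa t/L\rfloor$ trials. Lemma 6 bounds the remaining paths. ∎

## 4. The core

Give each vertex a *quota*: $a(z)=\ell$ for buckets and $a(z)=k$ for items. For a vertex set $S$ spanning $e(S)$ edges, define
$$\sigma(S)=\sum_{z\in S}a(z)-e(S),\qquad \operatorname{def}(G)=\max_S(-\sigma(S)).$$
By max-flow min-cut, a complete placement exists exactly when $\operatorname{def}(G)=0$. In a complete placement, every vertex other than a free bucket has out-degree $a(z)$. Hence
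$$\sigma(S)=(\text{unused bucket capacity in }S)+\#\{\text{edges directed out of }S\}.\tag{3}$$

We use one substantial external result.

**Theorem A** (Leconte, Lelarge and Massoulié [LLM, Theorem 1], with unit edge capacities; see also [L]). Let $H_n$ be bipartite graphs with bounded nonnegative integer quotas, where $a(x)\le\deg x$ for items. Suppose they converge locally, with uniformly integrable degrees, to a unimodular two-type Galton–Watson tree. For a non-root bucket of the tree, with random quota $a$ and number of children $N$, put $\phi(y)=\Pr(\mathrm{Bin}(N,y)\ge a)$. Define $\psi$ likewise for items. Let $\Phi,\Psi$ be their primitives vanishing at $0$. Then
$$\frac{\operatorname{def}(H_n)}{e(H_n)}\to\max_{0\le y\le1}F(y),\qquad F(y)=\Psi(\phi(y))+\Phi(y)-y\phi(y).$$

To translate from [LLM]: that paper computes the largest size $M$ of an edge set with degree at most $a(v)$ at buckets and at most $\deg x-a(x)$ at items. By max-flow min-cut, $\operatorname{def}=\sum_x(\deg x-a(x))-M$. For a root bucket of degree $N_0$ we have $\Phi(y)=\mathbb E(\mathrm{Bin}(N_0,y)-a)^+/\mathbb EN_0$, and similarly for $\Psi$. The optimum in [LLM] is taken over fixed points of $\psi\circ\phi$. This gives the same value, because
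$$F'(y)=\phi'(y)\big(\psi(\phi(y))-y\big).\tag{4}$$
By passing to subsequences, Theorem A also holds for convergence in probability.

### 4.1 The threshold

For $G$ we have $\phi(y)=\Pr(\mathrm{Po}(cdy)\ge\ell)$ and $\psi(x)=\Pr(\mathrm{Bin}(d-1,x)\ge k)$. Write $f_c=\psi\circ\phi$, and write $F_c$ for the corresponding function $F$. Define $c^*$ as the largest $c$ with $\max F_c=0$. Above $c^*$ the deficiency is linear in $n$. We check that below $c^*$ it is zero.

At $c=c^*-\varepsilon$, whp every vertex set $S$ containing $sn$ buckets satisfies
$$\sigma(S)\ge\varepsilon s^dn-o(n).\tag{5}$$
Indeed, suppose some $S$ violates this by a linear amount, and add $\varepsilon n$ new random items. About $\varepsilon s^dn$ of them have all their edges into $S$, and adjoining each one to $S$ lowers $\sigma$ by $w$. This contradicts $\operatorname{def}=o(n)$ at $c^*$.

Now let $S$ be a minimal set with $\sigma(S)<0$. Each $z\in S$ has more than $a(z)$ edges inside $S$. Since $b\ge 2$,
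$$\frac1{\ell+1}+\frac1{k+1}\le\frac56,\tag{6}$$
so $e(S)\ge6|S|/5$. Lemma 4(i) then forces $|S|=\Omega(n)$. Minimality also gives $\sigma(S)\ge-w$, so $S$ has at most $\ell sn+w$ items. Hence $s=\Omega(1)$, contradicting (5). Thus $\operatorname{def}(G)=0$ whp, and $c^*$ is the orientability threshold.

We next describe $F_{c^*}$. The function
$$y\phi'(y)/\phi(y)=\ell\Pr(\mathrm{Po}(cdy)=\ell)/\Pr(\mathrm{Po}(cdy)\ge\ell)$$
is strictly decreasing. Similarly, $x\psi'(x)/\psi(x)$ is positive and nonincreasing on $(0,1)$. So $\log f_c$ is a strictly concave function of $\log y$. Also $f_c(y)=O(y^b)$, so positive fixed points are bounded away from $0$, and $F_c$ is negative just to the right of $0$.

Letting $c\downarrow c^*$ gives a fixed point $y^*>0$ of $f_{c^*}$ with $F_{c^*}(y^*)=0$. By (4), $f_{c^*}(y)>y$ for some $y<y^*$. By concavity, $y^*$ is then the largest fixed point, and
$$F_{c^*}<0\ \text{ on }(0,y^*),\qquad f_{c^*}'(y^*)<1.\tag{7}$$
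Let $y_c$ be the largest fixed point of $f_c$, and put $x_c=\phi(y_c)$ and $\theta_c=f_c'(y_c)$. These are continuous in $c$ near $c^*$.

### 4.2 Peeling

In this subsection assume only that $y_c>0$ and $\theta_c<1$. Let $K_0=V(G)$, and let $K_{j+1}$ be the set of vertices $z$ with more than $a(z)$ edges to $K_j$. These sets decrease to the core of [GW].

In the limit tree, call every non-root vertex $0$-alive. Call $z$ $(j+1)$-alive if at least $a(z)$ of its children are $j$-alive. The root lies in $K_{j+1}$ exactly when its number of $j$-alive children exceeds its quota. The probabilities of being $j$-alive are obtained by iterating $\phi$ and $\psi$. They decrease to $x_c$ for buckets and to $y_c$ for items.

Put $K=K_{j_n}$, where $j_n\to\infty$ sufficiently slowly. Then $K$ converges locally to a unimodular Galton–Watson tree. Its bucket degrees are $\mathrm{Po}(cdy_c)$ conditioned to exceed $\ell$, and its item degrees are $\mathrm{Bin}(d,x_c)$ conditioned to exceed $k$. In particular, only $o(n)$ vertices of $K$ are *defective*, meaning that $\deg_Kz\le a(z)$. For this tree,
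$$\phi_K(s)=\frac{\phi(y_cs)}{x_c},\qquad\psi_K(s)=\frac{\psi(x_cs)}{y_c},\qquad F_K(s)=\frac{F_c(y_cs)}{x_cy_c}.\tag{8}$$
Since $\sigma(K)/e(K)\to-F_K(1)$, the limit of $\sigma(K)/n$ tends to $0$ as $c\to c^*$.

Concavity gives $\log(f_c(y)/y_c)\le\theta_c\log(y/y_c)$, and $\phi$ is $g$-Lipschitz. A root that is in $K_j$ but not in the core has a child that is $(j-1)$-alive but not alive forever. Therefore, for fixed $j\ge4$,
$$|K_j\setminus K|\le g^3\,\theta_c^{\,j/2-2}\log(1/y_c)\,n+o(n).\tag{9}$$

### 4.3 The core has no bottleneck

**Lemma 8.** For every $\delta'>0$ there is $\beta'>0$ such that, for all sufficiently small $\varepsilon$, whp every $S\subseteq K$ with $\delta'n\le|S|\le|K|-\delta'n$ has $\sigma(S)\ge\beta'n$.

*Proof.* **Step 1.** We show that whp every such $S$ has at least $\beta n$ edges to $K\setminus S$, where $\beta>0$ does not depend on $\varepsilon$.

Generate $G$ by choosing the bucket degrees and then pairing half-edges uniformly. Re-pairing the edges inside $K$ changes none of $K_0,\dots,K_{j_n}$. So these $E=e(K)$ edges form a uniform pairing, conditional on everything else.

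Suppose $S$ contains $\alpha E$ of their bucket half-edges and $\alpha'E$ of their item half-edges, and has fewer than $\beta n$ boundary edges. Then $|\alpha-\alpha'|=O(\beta)$. For small $\beta$, both are bounded away from $0$ and $1$ in terms of $\delta'$. Let $H$ be the entropy function. The partners of the $\alpha E$ half-edges form a uniform subset. So a given $S$ has such a small boundary with probability at most $\exp(-EH(\alpha)+\zeta n)$, where $\zeta\to0$ as $\beta\to0$.

To count the sets $S$, note that $1+x^j\le(1+x^{\ell+1})^{j/(\ell+1)}$ for $j>\ell$ and $x>0$. A defective vertex costs an extra factor of at most $2$. So the number of choices for the buckets of $S$ is at most
$$e^{o(n)}\inf_{x>0}x^{-\alpha E}(1+x^{\ell+1})^{E/(\ell+1)}=\exp\Big(\frac{EH(\alpha)}{\ell+1}+o(n)\Big).$$
The same holds for items, with $\alpha'$ and $k$. By (6), the union bound succeeds for small $\beta$.

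**Step 2.** Perturb $K$ as follows. Delete each edge independently with probability $\tau$. For each deleted edge, lower the quota of a uniformly chosen endpoint by one. Finally, truncate each quota to lie between $0$ and the new degree. Call the result $K^\tau$.

A nondefective vertex needs truncation only if it loses at least two edges. So truncation changes the quotas by $O(\tau^2)n+o(n)$ in total.

Theorem A applies to $K^\tau$. Its functions $\phi_\tau(s),\psi_\tau(s),F_\tau(s)$ are smooth in $(\tau,s)$ and continuous in $c$. Consider them at $c=c^*$. Both $\phi_\tau(0)$ and $1-\phi_\tau(1)$ are $O(\tau)$, and the same holds for $\psi_\tau$. Hence
$$F_\tau(0)=\int_0^{\phi_\tau(0)}\psi_\tau=O(\tau^2),$$
$$F_\tau(1)=\big[\Psi_\tau(1)+\Phi_\tau(1)-1\big]+\int_{\phi_\tau(1)}^1(1-\psi_\tau)=O(\tau^2).$$
For the last estimate, the bracket is the limit of $-\sigma(K^\tau)/e(K^\tau)$. At $c^*$ we have $\sigma(K)=o(n)$, and only truncation changes $\sigma$ of the whole graph.

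By (7) and (8), at $\tau=0$ the function $F_\tau$ is negative on $(0,1)$ and zero at the endpoints. We have just shown that its $\tau$-derivative vanishes at both endpoints. Hence $\max F_\tau=o(\tau)$ as $\tau\to0$.

Fix $\tau$ small enough, and then take $c$ close enough to $c^*$. Then whp both $\operatorname{def}(K^\tau)$ and the total truncation are less than $\tau\beta n/20$.

Suppose that, with probability bounded away from zero, some $S$ in the stated range has $\sigma(S)<\tau\beta n/20$. Select it before perturbing. Deleting an edge inside $S$ leaves $\sigma(S)$ unchanged, apart from truncation. By Step 1, whp at least $\tau\beta n/3$ boundary edges are deleted and charged to their endpoint in $S$. Then $\operatorname{def}(K^\tau)\ge\tau\beta n/5$, a contradiction. Take $\beta'=\tau\beta/20$. ∎

### 4.4 The core branches

Call $z\in K$ *loose* if $\deg_Kz\ge a(z)+2$, and *tight* otherwise. An edge of $K$ is loose if it has a loose endpoint, and tight otherwise.

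**Lemma 9.** There are constants $\eta>0$ and $u>1$ such that the following holds for all small $\varepsilon$. Call a subtree of $K$ *$L$-thin* if it has between $L$ and $2L$ edges, of which fewer than $\eta L$ are loose. For fixed $L$, whp the number $Y_L$ of edges lying in $L$-thin subtrees is at most $Cu^{-L/2}n$.

*Proof.* Work in the limit tree of $K$, rooted at an edge $zz'$ and cut at depth $2L$. The two branches are independent. Let $\pi_B$ and $\pi_I$ be the probabilities that a bucket and an item in a branch are tight. By (8),
$$(\ell\pi_B)(k\pi_I)=\phi_K'(1)\psi_K'(1)=\theta_c<1.$$
So there are $A_B,A_I\in(1,2)$ with
$$(1+\pi_I(A_I-1))^\ell<A_B,\qquad(1+\pi_B(A_B-1))^k<A_I.$$
By continuity we may choose $u>1$ and $\xi\in(0,1)$ such that, for all $c$ near $c^*$,
$$\big(\pi_IuA_I+(1-\pi_I)(1+2\xi)\big)^\ell\le A_B,\qquad\big(\pi_BuA_B+(1-\pi_B)(1+2\xi)\big)^k\le A_I.$$
We may also require $\mathbb E(1+2\xi)^N\le2$, where $N$ is the number of children of a vertex conditioned to be loose.

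For a vertex $v$, consider the subtrees hanging from $v$ that contain every tight edge from any of their vertices to a child. Weight each by $u^{\#\text{tight edges}}\xi^{\#\text{loose edges}}$, and let $Z_v$ be the total weight. Then $Z_v$ is a product over the children $y$ of $v$. The factor is $uZ_y$ if $vy$ is tight, and $1+\xi Z_y$ otherwise. By induction from the cut, the mean of $Z_v$ is at most $A_B$ or $A_I$ given that $v$ is tight, and at most $2$ given that $v$ is loose.

If $zz'$ lies in an $L$-thin subtree, close that subtree under tight edges. For small $\eta$ this shows
$$uZ_zZ_{z'}\ge u^{(1-\eta)L}\xi^{\eta L}\ge u^{L/2}.$$
Markov's inequality and local convergence finish the proof. ∎

## 5. Distances to free buckets

**Lemma 10.** In a complete placement, if $z\to y$ with $z\in K_i$ and $y\notin K_{i+1}$, then $\operatorname{dist}(y)\le i$.

*Proof.* We use induction on $i$, and may assume that $y$ is not free. It has at most $a(y)$ edges to $K_i$, and one of them is incoming. So it has an out-neighbour $y'\notin K_i$, and in particular $i\ge1$. If $y\in K_i$, apply the case $i-1$ to $y\to y'$. Otherwise apply it to $z\to y$. ∎

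Now apply (3) to $K$. Each vertex of $K$ contributes at most $g$. At most $g|K_j\setminus K|$ edges join $K$ to $K_j\setminus K$. By Lemma 10, every other edge leaving $K$ ends at distance at most $j-1$. So in every complete placement,
$$\#\{z\in K:\operatorname{dist}(z)\le j\}\ge\sigma(K)/g-|K_j\setminus K|.\tag{10}$$

**Proposition 11.** For $\varepsilon\le\frac12$, whp in every placement all but $\delta n$ buckets $v$ have $\operatorname{dist}(v)\le C\log\varepsilon^{-1}$.

*Proof.* **Reduction to complete placements.** Suppose an item has fewer than $w$ used edges. It can reach a free bucket, since otherwise the set it reaches has $\sigma<0$. Reverse a shortest such path. This creates no free bucket, and every new edge points from an old distance $i$ to an old distance $i+1$. So no distance decreases, as in the Edmonds–Karp argument.

It therefore suffices to treat complete placements. By adding items, we may also assume that $\varepsilon$ is small.

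**Seeds.** By (5), (9) and (10), there are $\Omega(\varepsilon n)$ vertices of $K$ at distance $O(\log\varepsilon^{-1})$. Call them seeds.

Let $L_0$ be a sufficiently large multiple of $\log\varepsilon^{-1}$. Discard the seeds that lie in an $L_0$-thin subtree. Also discard those whose $L_0$-ball in $K$ contains a cycle or a defective vertex. By Lemma 9, at least half of the seeds remain.

A vertex $z\in K$ has at least $\deg_Kz-a(z)$ incoming edges within $K$. Consider the tree of directed paths in $K$ of length at most $L_0$ that end at a remaining seed. All its branches reach depth $L_0$, and each passes through at least $\eta L_0/2-1$ branching vertices. So the tree has at least $2^{\eta L_0/2-1}\ge N:=\lceil1/\varepsilon\rceil$ vertices. Keep $N$ of them.

Out-degrees are at most $g$, so each vertex is kept for at most $g^{L_0+1}$ seeds. We can therefore greedily choose $J\ge\varepsilon^Cn$ seeds whose kept sets are disjoint. Let $A_t$ be the set of vertices that have a directed path in $K$, of length at most $t$, to a chosen seed. Then $|A_{L_0}|\ge NJ$.

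**Exponential growth.** By Lemma 9, choose $L=O(\log\varepsilon^{-1})$ with $Y_L\le\varepsilon^Cn\le J$. Since $\varepsilon$ is small, $N\ge2(L+2)$.

Let $t\ge L_0$. The set $A_t$ has a spanning forest with $J$ components. Cut a depth-first tour of each component into segments of $2L$ edge traversals, discarding remainders. Each segment traces a subtree with between $L$ and $2L$ edges. Each edge is traversed twice, so at most $Y_L/L$ segments are thin. The number of other segments is at least
$$\frac{|A_t|-J}{L}-J-\frac{Y_L}L\ge\frac{|A_t|}{2L}.$$
Thus $A_t$ spans at least $\eta|A_t|/4$ loose edges.

A loose vertex satisfies $\deg_Kz\le(g+2)(\deg_Kz-a(z)-1)$. Put $\eta_1=\eta/(16(g+2))$. The number of edges of $K$ with head in $A_t$ is then at least
$$\sum_{z\in A_t}(\deg_Kz-a(z))^+\ge(1+4\eta_1)|A_t|-o(n)\ge(1+3\eta_1)|A_t|.$$
All these edges lie inside $A_{t+1}$. Put $\delta_1=(10g)^{-2/\eta_1}$. Lemma 4(i) gives
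$$|A_{t+1}|\ge\min\{\delta_1n,\ (1+\eta_1)|A_t|\}.$$
So at least $\delta_1n$ vertices of $K$ are at distance $O(\log\varepsilon^{-1})$.

**Crossing the core.** Apply Lemma 8 with $\delta'=\min(\delta_1,\delta/2)$. For small $\varepsilon$ we have $\sigma(K)\le\beta'n/2$. Let $S_t=\{z\in K:\operatorname{dist}(z)>t\}$, with $t$ at least the distance just reached.

While $|S_t|\ge\delta n/2$, Lemma 8 and (3) show that at least $\beta'n$ edges leave $S_t$. By (3) again, at most $\sigma(K)$ of them leave $K$. Hence $|S_t\setminus S_{t+1}|\ge\beta'n/(2g)$. So $|S_t|<\delta n/2$ for some $t=O(\log\varepsilon^{-1})$.

**Outside the core.** By (9), fix a constant $j$ with $|K_j\setminus K|\le\delta n/2$. We may assume $t\ge j$. Let $B$ be the set of buckets of $K_j$ at distance more than $t$. Then $|B|\le\delta n$.

Fix a constant multiple $h$ of $r$ with $\kappa h\ge j$ and $2e^{-\kappa h}\le\delta/2$. Suppose $\operatorname{dist}(v)>t+2h$. Then the static walk from $v$ makes $h$ steps and visits only vertices at distance more than $t$. By Lemma 10, it enters $K_j$ within $j$ edges and stays there. For all but $o(n)$ buckets $v$, the ball of radius $2h$ is a tree, so the walk is also simple. For such $v$, the event of Lemma 6 has probability one. So there are at most $\delta n/2+o(n)$ buckets at distance more than $t+2h$. ∎

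## 6. Proof of Theorem 1

By Proposition 11, Corollary 7 applies to every placement with $L=O(\log\varepsilon^{-1})$ and $p=g^{-L}$. Its bound becomes
$$Cne^{-\gamma t},\qquad\gamma\ge\varepsilon^C.\tag{11}$$
It remains to account for the changes the real walk makes to the placement.

Let $R=\lfloor\alpha_1\log n\rfloor$ and $R'=\lfloor\alpha_2\log n\rfloor$, with constants $0<\alpha_2\ll\alpha_1\ll1$. We need three standard first-moment facts.

* Whp every ball of radius $2R$ contains at most one cycle. The failure probability is at most $C^R/n$.
* Whp at most $b^{R/2}$ vertices lie on cycles of length at most $2R'$. Their expected number is at most $C^{R'}$.
* The ball of radius $4R$ around a fixed item is a tree with probability at least $1-C^R/n\ge1-n^{-1/2}$.

Let $\mathcal G$ be the event that the first two properties hold, and that (11) holds for every placement.

Let $X_0,X_1,\dots$ be the items and buckets visited by a real walk, from any state, where $X_0$ is an item. The walk is nonbacktracking, and any specified continuation of $2i$ edges has probability at most $b^{-i}$. In a graph with at most one cycle, at most two nonbacktracking walks of a given length join two given vertices. So on $\mathcal G$, for $i\le R$,
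$$\Pr(X_{j+2i}=z\mid\text{history up to }X_j)\le2b^{-i}.$$

Consider a repetition $X_j=X_i$ with $i<j$ and $4R\le j\le3\log^2n$. If $j-i\ge2R'$, it has probability at most $2b^{-R'}$. Otherwise the walk visits a cycle of length at most $2R'$ after time $2R$. At any given time this has probability at most $2b^{-R/2}$. Hence, for a constant $\alpha\in(0,\frac12]$,
$$\Pr(\text{some }X_j\text{ with }4R\le j\le3\log^2n\text{ repeats an earlier vertex})\le n^{-\alpha}.\tag{12}$$

**Part (a).** Freeze the placement just before the walk enters the bucket $X_{4R+1}$. A continuation that repeats no vertex has the same probability for the real walk and for the static walk.

By (11) and (12), from any state the walk ends within $t_0=O(\gamma^{-1}\log n)$ evictions, except with probability $n^{-\alpha/2}$. Iterating, it makes more than $t$ evictions with probability at most
$$n^{-(\alpha/2)\lfloor t/t_0\rfloor}\le\sqrt n\,e^{-\Omega(\gamma t)}.$$
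A union bound over the $w$ walks proves (a).

**Part (b).** By (12) and the third fact above, the probability that $\mathcal G$ holds and one of the $w$ walks repeats a vertex within its first $3\log^2n$ edges is $O(n^{-\alpha})$.

Expose the placement and the edges of the other items first. Expose each edge of $x$ only when it is taken. If the earlier walks were simple, the next walk starts at a uniformly random bucket.

If the exposed data cannot be completed to a graph in $\mathcal G$, there is nothing to bound. Otherwise fix such a completion and apply (11) to it. Simple trajectories that avoid $x$ have the same probabilities in every completion. So for $t\le\log^2n$,
$$\Pr(T>t,\ \mathcal G)\le Ce^{-\gamma t/w}+O(n^{-\alpha}).\tag{13}$$

Part (a) gives a second bound $ne^{-\gamma't}$ with $\gamma'\ge\varepsilon^C$. We combine the two using
$$\min(n^{-\alpha},\,ne^{-\gamma't})\le e^{-\alpha\gamma't/(1+\alpha)}.$$
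For $t>\log^2n$ and large $n$, the second bound is itself at most $e^{-\gamma't/2}$. This proves (b). ∎

## 7. Proof of Theorem 2

Now $w=1$, $b$ is large, and all constants are absolute. Note that $2\ell\le g=b+\ell\le2b$. We work with an arbitrary complete placement of $G-x$, and obtain a better value of $p$ in Corollary 7.

**Step 1: the core is almost everything.** Put $\lambda=cdy_c$. At $c=c^*$ we have $\sigma(K)=o(n)$, so the mean bucket degree in $K$ is $g$. That is,
$$g=\lambda+(\ell+1)\frac{\Pr(\mathrm{Po}(\lambda)=\ell+1)}{\Pr(\mathrm{Po}(\lambda)\ge\ell+1)}.$$
This first gives $\lambda\ge b-1\ge\ell-1$. The denominator is then bounded below, so $\lambda=g-O(\sqrt b)$. Chernoff's bound now gives $\lambda=g-e^{-\Omega(b)}$.

Hence $cd\ge g-3$ when $\varepsilon\le1/b$. For these $c$, the function $f_c$ maps $[0.9,1]$ into $[1-e^{-\Omega(b)},1]$, with derivative $e^{-\Omega(b)}$. Therefore $\theta_c=e^{-\Omega(b)}$ and $\lambda=g-O(1)$, and $K$ contains a fraction $1-e^{-\Omega(b)}$ of the buckets.

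By (5), (9) and (10), there is a set $A$ of at least $b^{-C}\varepsilon n$ buckets of $K$ at distance $O(1+b^{-1}\log\varepsilon^{-1})$. Here we replace each nondefective item counted in (10) by the bucket storing it, which lies in $K$. From each bucket of $A$, the static walk follows a shortest path to a free bucket with probability at least
$$p_A=b^{-C}\varepsilon^{C(\log b)/b}.$$

**Step 2: many walks reach $A$.** Let $t=r\lceil C_1\log\varepsilon^{-1}/\log b\rceil$, with $C_1\ge1$ chosen below. For a bucket $v\in K$ put $\chi(v)=(\deg_Kv-\ell)/b$. In the limit tree of $K$, both root and non-root buckets satisfy
$$\mathbb E\big[\deg_K(v)\,\chi(v)^{-\sqrt b}\big]\le Cb.$$
To see this, note that $\chi\ge1/b$ always, and that $\chi<1/2$ has probability $e^{-\Omega(b)}$. When $\chi\ge1/2$ we have $\chi^{-\sqrt b}\le\exp(2(g-\deg_Kv)^+/\sqrt b)$, and this bound has bounded second moment.

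Sum over paths and apply Markov's inequality. The fraction of buckets that start a path of $t$ buckets in $K$ with $\prod\chi<\zeta$ is at most $\zeta^{\sqrt b}b^{3t}+o(1)$. Take $\zeta=\varepsilon^{C_2/\sqrt b}$, with $C_2$ large in terms of $C_1$. Then at most $|A|/4$ buckets start such a path.

By Lemma 4(ii), at most $|A|/4$ buckets start a heavy path of $t$ steps. Only $o(n)$ buckets have a cycle or a defective vertex within $2t$ edges. Let $v\in A$ be any bucket outside these three classes.

At each bucket $v'\in K$ met on the way back from $v$, at least $b\chi(v')$ steps within $K$ lead into $v'$, and each has probability $1/b$. Counting backward paths and using (1), the column sum of $Q^t$ at $v$ is at least $\zeta e^{-t/b}$. Thus
$$\mu:=\|Q^t\mathbf 1_A\|_1\ge b^{-C_0}\varepsilon^{1+C_3/\sqrt b},$$
where $C_0$ does not depend on $C_1$.

Take $C_1=2q(C_0+3)$ and then $b_0\ge C_3^2$. Since $\varepsilon\le1/b$, we get $\mu\ge\varepsilon^{C_0+2}>\rho^{t/r}$.

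**Step 3: these walks have many starting points.** Let $h_i=Q^{ir}\mathbf 1_A$ for $0\le i\le t/r$. Since $\|h_0\|_q\le1$ and $\mu>\rho^{t/r}$, there is a last index $i\ge1$ with $\|h_i\|_q>\rho\|h_{i-1}\|_q$. The later norms decrease, so $\|h_i\|_q\ge\mu$.

Apply Lemma 5 to $B=\{h_i>\|h_i\|_1/\delta\}$. This gives an inequality of Doeblin–Fortet type:
$$\|h_i\|_q\le\tfrac\rho2\|h_{i-1}\|_q+\|h_i\|_1/\delta.$$
Hence $\|h_i\|_1\ge\frac\delta2\|h_i\|_q$. By Hölder's inequality, the set $U=\{h_i\ge\frac12\|h_i\|_1\}$ has density at least $\delta_2:=(\delta/4)^2\ge b^{-C}$. From each bucket of $U$, the static walk visits $A$ within $t$ steps with probability at least $\delta\mu/4$.

**Step 4: almost every bucket is close to $U$ or to a free bucket.** Write $\hat s=s(1+s)/2$. We claim that whp, for every bucket set of density $s\in[\delta_2,1-\delta_2]$, at most $\hat s\ell n$ items have all their edges into the set.

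Let $I(d)$ be the relative entropy of $\mathrm{Bernoulli}(\hat s)$ with respect to $\mathrm{Bernoulli}(s^d)$. It is convex in the real variable $d$ and vanishes at a point of $(1,2)$. So
$$I(d)\ge(d-1)I(2)\ge(d-1)\frac{(\hat s-s^2)^2}{2\max_{s^2\le z\le\hat s}z(1-z)}\ge\frac{(d-1)s(1-s)}{16}.$$
By Chernoff's bound, a given set fails with probability at most $e^{-bs(1-s)n/16}$. There are at most $e^{Cs(1-s)n\log b}$ sets of density $s$. The claim follows for large $b$.

Let $S_i$ be the set of buckets that can reach neither $U$ nor a free bucket within $i$ steps, and let $s_i$ be its density. Then $s_0\le1-\delta_2$. The $\ell|S_{i+1}|$ items stored in $S_{i+1}$ have all their edges into $S_i$. So $s_{i+1}\le\hat s_i$ while $s_i\ge\delta_2$. Each such step multiplies $s_i/(1-s_i)$ by at most $2/3$. Thus $s_i\le\delta$ for some $i=O(\log b)$.

**Conclusion.** Corollary 7 applies with
$$p=b^{-O(\log b)}\cdot\frac{\delta\mu}4\cdot p_A\ge b^{-C\log b}\varepsilon^{1+C/\sqrt b},\qquad L=O(\log\varepsilon^{-1})\le C\sqrt b\,\varepsilon^{-1/\sqrt b}.$$
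Add the whp properties of $G-x$ used above to $\mathcal G$. Then (13) holds with $\gamma=\kappa p/L$ and an absolute constant in its first term. Sum (13) over $t\le\log^2n$, and use Theorem 1(a) for larger $t$. This gives $\mathbb E[T\mid\mathcal G]\le CL/p+o(1)$, which proves Theorem 2. ∎
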